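\documentclass[11pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[colorlinks]{hyperref}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumerate}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\operatorname{E}}
\newcommand{\ind}{\mathbf{1}}

\begin{document}

\title{Dense hard-core thinnings with prescribed correlations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Thinning a Poisson process is a standard way to produce a random sphere packing, but the
correlations of the result are dictated by the thinning rule. We study the inverse problem, where
the pair correlation function is given and a packing must be found. Torquato and Stillinger
conjectured that in high dimensions the only obstructions are the signs of the pair correlation
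function and of the structure factor. We prove this, up to an arbitrarily small relative loss of
density, for bounded short-range pair correlation functions with a bounded structure factor, at
volume fractions up to $c\,2^{-d}d\log d$. The classical sufficient condition stops at $2^{-d}/e$.
Our packings are thinnings of a Poisson process, have a finite range of dependence, and match the
given function exactly. In particular, the contact model of Torquato and Stillinger, with its contact
peak spread over a thin layer, is realizable up to $1-\epsilon$ times its conjectured volume fraction
$(d+2)2^{-d-1}$. We also obtain long-range dependent packings with explicit correlations at these
densities.
\end{abstract}

\section{Introduction}

Consider a stationary point process in $\R^d$ whose points are at distance at least one from each
other. Attaching a ball of unit diameter to each point gives a hard-core germ--grain model, or random
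sphere packing. If the points have intensity $\rho$, the grains cover the volume fraction
$2^{-d}\rho|B_1|$, where $B_1$ is the ball of radius one. All second-order statistics of the model,
including the covariance function of the grain cover, are determined by $\rho$ and the \emph{pair
correlation function} $g$ of the points. These are also the quantities measured in scattering
experiments.

A modeller therefore wants packings whose correlations have a given form. Kuronen and
Leskel\"a~\cite{KL13} pursued this for power-law correlations, by taking four thinnings of a Boolean
model in the tradition of Mat\'ern~\cite{Mat60} and computing the correlations that each produces.
Here we start from $g$ and look for the thinning. This is an instance of the \emph{realizability
problem} of the theory of fluids \cite{KLS07}.

Two conditions are clearly necessary. The function $g$ must be nonnegative, and so must the
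\emph{structure factor}
\begin{equation}\label{eq:S}
 S(\omega) = 1+\rho\int_{\R^d}(g(z)-1)\,e^{-i\omega\cdot z}\,dz,
\end{equation}
because $\rho S$ is the spectral density of the process. In low dimensions there are further
obstructions. Torquato and Stillinger~\cite{TS06a} conjectured that these disappear as $d$ grows,
which leads to the following question.
\begin{quote}\it
 In high dimensions, is every hard-core pair correlation function with a nonnegative structure
 factor the pair correlation function of a sphere packing?
\end{quote}

We give a positive answer for a broad class of functions. Suppose that $g$ and $S$ are nonnegative
and bounded by a constant $A$, that $g=1$ outside a ball $B_r$ with $r\le A$, and that
$\rho|B_r|\le c(A)\,d\log d$. Then for $d\ge d_0(A)$ the function $g$ is realized exactly at every
intensity up to $(1-1/A)\rho$. No smoothness or radial symmetry is needed. The packing is built from
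a Poisson process by three successive thinnings:
\begin{itemize}
\item \emph{Weighted thinning}. Proposed points are accepted at a rate given by a martingale weight,
which every new point multiplies by a kernel derived from $g$. This creates the hard core and the
short-range structure, and leaves the structure factor too small.
\item \emph{Thinning by a random field}. An independent field of small amplitude supplies the
missing fluctuations.
\item \emph{Thinning in pairs}. A sparse set of pairs make correlated retention decisions, which
cancel the remaining error exactly.
\end{itemize}

Table~\ref{tab} compares the main results (Theorems~\ref{the:main}, \ref{the:contact},
\ref{the:flat} and~\ref{the:lrd}) with the classical criterion.
\begin{table}[h]
\small\centering
\begin{tabular}{l|l|l}
Pair correlation function & $2^d\times$ volume fraction & Reference\\ \hline\hline
Integrable $g-1$, stable & at most $1/e$ & \cite{AS91,KLS07}\\
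Bounded, short range, $0\le S\le A$ & up to order $d\log d$ & Theorem~\ref{the:main}\\
Hard core and contact layer & $(1-\epsilon)(d+2)/2$ & Theorem~\ref{the:contact}\\
Structure factor uniformly close to one & order $d\log d$ & Theorem~\ref{the:flat}\\
The above times $\exp(a|z|^{-(\alpha-d)})$ & any smaller value & Theorem~\ref{the:lrd}
\end{tabular}
\caption{\label{tab}Densities at which a prescribed pair correlation function is realized exactly.}
\end{table}
Three points should be noted.
\begin{itemize}
\item Within our class, the condition $S\ge0$ determines the attainable intensities up to a factor
arbitrarily close to one.
\item The volume fractions exceed the classical range by a factor of order $d\log d$. They have the
same order as those of the amorphous packings in \cite{CJMS23}, whose correlations are not prescribed.
\item We do not prove the full conjecture. Our method does not reach the intensity at which $S$
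touches zero, does not allow atoms in $g$, and says nothing about the exponentially larger densities
discussed in \cite{TS06a,VGT26}.
\end{itemize}

The closest earlier result is that of Ambartzumian and Sukiasian~\cite{AS91}, as extended by Kuna,
Lebowitz and Speer \cite[Thm.~3.1]{KLS07}. It gives realizability when $e\,b_0\,\rho\int|g-1|\le1$,
where $b_0\ge1$ is a stability constant. Costin and Lebowitz~\cite{CL04} treated renewal and
determinantal constructions, and \cite{KLS11} characterizes realizability by an infinite family of
inequalities. The contact model was introduced by Torquato and Stillinger~\cite{TS02} and tested
numerically in \cite{UST06}. Their ghost packing \cite{TS06b}, a Mat\'ern type~II model, has explicit
correlations and volume fraction at most $2^{-d}$. Vanoni, Guo and Torquato~\cite{VGT26} give a recent
account of the conjecture and its consequences. Volume fractions of order $2^{-d}d$, $2^{-d}d\log d$
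and $2^{-d}d^2$ were obtained, without prescribing $g$, by Jenssen, Joos and Perkins~\cite{JJP19}, by
Campos, Jenssen, Michelen and Sahasrabudhe~\cite{CJMS23}, and by Klartag~\cite{Kla25}. From
\cite{CJMS23} we borrow the idea of adding points in rounds while controlling the available mass in
balls and in their intersections. Multiplicative martingale weights go back to Johansson's colouring
argument (see \cite{MR02}), where they are also capped, and are the basis of Eldan's stochastic
localization~\cite{Eld13}. Thinning by a random field is due to Stoyan~\cite{Sto79}.

We write $B_r(x)$ for the closed ball with centre $x$ and radius $r$, $B_r$ for the ball centred at
the origin, and $|B|$ for the volume of $B$. For a nonnegative function $\lambda$ we put
$\lambda(B)=\int_B\lambda$. The Fourier transform of $f$ is $\hat f$, and $f^{*j}$ is its $j$th
convolution power. If $P(\xi)=\sum_{j\ge1}c_j\xi^j$ is a polynomial, then $P(f)=\sum_jc_jf^{*j}$,
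whose Fourier transform is $P(\hat f)$. The letter $C$ and the symbol $O(\cdot)$ refer to constants
depending only on $A$. All limits are taken as $d\to\infty$, uniformly over the functions considered.

Section~\ref{sec:pair} defines the class of pair correlation functions and fixes the parameters.
Section~\ref{sec:thin} constructs the weighted thinning, and Section~\ref{sec:second} computes its
second-order statistics. The main theorem is proved in Section~\ref{sec:exact} and applied in
Sections~\ref{sec:contact} (contact layers) and~\ref{sec:lrd} (power laws).
Section~\ref{sec:concl} concludes.

\section{Regular pair correlation functions}\label{sec:pair}

A stationary point process \emph{realizes} $(\rho,g)$ if it has intensity $\rho$ and its ordered
pairs of distinct points have intensity $\rho^2g(x-y)\,dx\,dy$. Independent thinning lowers $\rho$
and leaves $g$ unchanged.

Let $A\ge2$. We call $(\rho,g)$ \emph{$A$-regular with range} $r\in[1,A]$ if $g$ is even and
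measurable and
\[
 0\le g\le A,\qquad g=0\ \text{on }B_1,\qquad g=1\ \text{outside }B_r,\qquad 0\le S\le A.
\]

Fix such a pair, and put $h=g-1$ and $\varepsilon=1/(2A)$. Until the end of Section~\ref{sec:exact}
we multiply Lebesgue measure by $(1-\varepsilon)\rho$. Volumes, integrals, convolutions, Fourier
transforms and intensities all refer to the new measure. Then $\hat h$ takes its values in
$I=[-1+\varepsilon,A]$. We use the parameters
\begin{gather*}
 r_0=d^{-1/5},\qquad r_1=(r^2-r_0^2/4)^{1/2},\qquad \theta=\exp\Big(-\frac{d^{3/5}}{32A^2}\Big),\\
 W=\frac{d\log d}{1000A^4},\qquad \Lambda=e^{50A^4W}=d^{d/20}.
\end{gather*}
We assume that
\begin{equation}\label{eq:V}
 |B_r|\le V:=W/L,
\end{equation}
where $L=L(A)\ge1$ is chosen in Lemma~\ref{the:good}. The constants $C$ do not depend on $L$, and $d$
is always large in terms of $A$. Note that $\theta$ decays faster than any power of $d$.

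By scaling, $|B_{r_1}|\le W\theta^4$ and $|B_{r_0}|\le Wd^{-d/5}$, so that
\begin{equation}\label{eq:small}
 |B_{r_1}|\le\theta^3,\qquad \Lambda|B_{r_0}|\le d^{-d/10}.
\end{equation}
The parallelogram law gives
\begin{equation}\label{eq:lens}
 B_r(x)\cap B_r(y)\subset B_{r_1}\big(\tfrac{x+y}2\big)\qquad\text{if }|x-y|\ge r_0.
\end{equation}

\begin{lemma}\label{the:conv}
Let $2\le j\le C$. The function $|h|^{*j}$ and its integral are at most $d^C$. Moreover,
$|h|^{*j}\le d^C\theta^3$ outside $B_{r_0}$ if $j=2$, and everywhere if $j\ge3$.
\end{lemma}
\begin{proof}
Since $|h|\le A\ind_{B_r}$, the first claim is clear, and the case $j=2$ follows from
\eqref{eq:small} and \eqref{eq:lens}. Splitting the next convolution at $B_{r_0}$ gives
$|h|^{*3}\le A^3W(\theta^3+|B_{r_0}|)$. Each further convolution costs a factor of at most $AW$.
\end{proof}

\section{Weighted thinning}\label{sec:thin}

\subsection{Interaction kernels}

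For $s\in[0,1]$ and $\xi\in I$, let
\[
 F_s(\xi)=1+(1-s)\frac{\xi}{1+s\xi}=\frac{1+\xi}{1+s\xi}.
\]
Then $F_s\ge\varepsilon$ and $\int_0^1F_s(\xi)^2ds=1+\xi$. This identity suggests using at time $s$
the kernel with Fourier transform $\hat h/(1+s\hat h)$. We need a polynomial substitute, so as to
control its $L^1$ norm. By the Weierstrass theorem there is a polynomial $G(s,\xi)$, depending only
on $A$, with
\[
 0\le G(s,\xi)-\frac{s^3}{1+s\xi}\le\varepsilon A^{-4}\qquad\text{on }[0,1]\times I.
\]
Define $P_s(\xi)=\xi-s\xi^2+s^2\xi^3-\xi^4G(s,\xi)$, and let $m$ be its degree in $\xi$. Then
$1+(1-s)P_s$ lies between $0$ and $F_s$ on $I$, and differs from $F_s$ by $O(\xi^4)$. Hence the
polynomial
\begin{equation}\label{eq:H}
 H(\xi)=1+\xi-\int_0^1\big(1+(1-s)P_s(\xi)\big)^2ds
\end{equation}
is nonnegative on $I$ and divisible by $\xi^4$. It follows that $\psi=H(h)$ is continuous, compactly
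supported and positive definite. By Lemma~\ref{the:conv},
\begin{equation}\label{eq:psi}
 \|\psi\|_\infty\le d^C\theta^3,\qquad\|\psi\|_1\le d^C.
\end{equation}

Put $t_s=P_s(h)-h$, and define the kernels
\[
 k_s=g\,(1+t_s)-1,\qquad k^\circ=\min(g,1)-1.
\]
Both are even and supported in $B_{mr}$. Let $\bar t=C\ind_{B_1^c}\sum_{j=2}^m|h|^{*j}$, with $C$ so
large that $|gt_s|\le\bar t$, and let $\bar k=A\ind_{B_r}+\bar t$. Lemma~\ref{the:conv} gives
$\bar t\le\theta^2$. In particular $1+\bar k\le2A$, and
\begin{equation}\label{eq:kernel}
 0\le1+\kappa\le2g,\qquad|\kappa|\le\bar k\qquad\text{for }\kappa\in\{k_s,\,k^\circ,\,-\ind_{B_r}\}.
\end{equation}
The same lemma and \eqref{eq:small} give
\begin{equation}\label{eq:kP}
 \|k_s-P_s(h)\|_1=\|ht_s\|_1\le\theta^2.
\end{equation}

We call a function $\lambda\ge0$ \emph{light} if $\lambda(B_r(x))\le W$ and
$\lambda(B_{r_1}(x))\le\theta$ for all $x$. The constant function $1$ is light.

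\begin{lemma}\label{the:light}
There is an integer $b=b(A)\ge1$ such that, for every light $\lambda$ and all $x,y$,
\[
 \int\bar k(x-w)\lambda(w)\,dw\le d^b,\qquad
 \int\bar k(x-w)\bar k(y-w)\lambda(w)\,dw\le
 \begin{cases}2A^2W&\text{always},\\2A^2\theta&\text{if }|x-y|\ge r_0.\end{cases}
\]
\end{lemma}
\begin{proof}
We have $|h|^{*j}\le A\ind_{B_r}*|h|^{*(j-1)}$. So $\bar k\le\ind_{B_r}*\nu$ for a measure $\nu$ of
mass at most $d^C$, which gives the first bound. The second integral is at most
$A^2\lambda(B_r(x)\cap B_r(y))+2\theta^2d^b$, and we apply \eqref{eq:lens}.
\end{proof}

\subsection{Thinning mechanism}

Let $T=d^{2b+1}$ and $s_j=j/T$. The interval $I_j=(s_j,s_{j+1}]$, $0\le j<T$, is called round $j$.
Let $\Phi$ be a Poisson process of unit intensity on $\R^d\times[0,1]\times[0,\Lambda]$. Its points
are \emph{proposals}, each having a centre $y$, an arrival time $s$ and a level. We construct a field
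$M_s(x)\in[0,\Lambda]$ with $M_0=1$, and write $Q_s(B)=\int_BM_s(x)\,dx$. Round $j$ proceeds as
follows.
\begin{enumerate}[(i)]
\item A location $y$ is \emph{good} if $Q_{s_j}(B_r(x))\le W$ and $Q_{s_j}(B_{r_1}(x))\le\theta$ for
all $x\in B_r(y)$. Throughout the round we set $\lambda_s(y)=M_{s_j}(y)$ for good $y$, and
$\lambda_s(y)=0$ otherwise.
\item A proposal is \emph{active} if its level is at most $\lambda_s(y)$. The centres and times of
the active proposals form a point process $\Pi$.
\item For each $x$, the process $N_s=M_s(x)$ solves
\begin{equation}\label{eq:sde}
 dN_s=N_{s-}\int\kappa_s(y)\,\big(\Pi(dy,ds)-\lambda_s(y)\,dy\,ds\big).
\end{equation}
Here $\kappa_s(y)=k_s(x-y)$ up to and including the time
$\tau(x)=\inf\{s:M_s(x)\ge e^{49A^4W}\}$, and $\kappa_s(y)=k^\circ(x-y)$ afterwards.
\item An active proposal $(y,s)$ is discarded if an earlier active proposal of the same round has its
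centre in $B_r(y)$. Otherwise it is \emph{retained} with probability
$\exp\{(s-s_j)\lambda_s(B_r(y))-W/T\}$, using an independent coin.
\end{enumerate}
Let $X$ be the set of retained centres.

The function $\lambda_s$ is always light. Indeed, a ball of radius $r$ or $r_1$ either contains no
good point or satisfies the relevant bound in (i). Equation \eqref{eq:sde} is solved path by path,
since only finitely many proposals affect a given $x$ in one round. At time $\tau(x)$ the value of
$M(x)$ is at most $2Ae^{49A^4W}$. Afterwards its jumps are downward, and its drift increases it by a
factor of at most $e^W$. Thus $M\le\Lambda$, as required. The construction is stationary, and
everything at a given location is determined by the proposals and coins within distance
$R=T(m+3)r$.

We shall also run the construction with additional active proposals \emph{inserted} at fixed places
and times. An insertion at $(y,s)$ multiplies a solution of \eqref{eq:sde} by $1+\kappa_s(y)$. The
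statements of the preceding paragraph on $\lambda_s$ and $M$ remain valid for such runs.

\subsection{Moments of the weights}

A \emph{weight at $x$} is any solution of \eqref{eq:sde} with $N_0=1$, whose kernel is predictable and
satisfies $\kappa_s\ge-1$ and $|\kappa_s(y)|\le\bar k(x-y)$. A weight is at most a constant times
$(2A)^J$, where $J$ is the Poisson number of proposals centred in $B_{mr}(x)$. So it has all moments
and is a nonnegative martingale. A stopped weight is again a weight. Let
$n_0=\lfloor\log(1/\theta)/(3\log2A)\rfloor$, which is of order $d^{3/5}$.

\begin{lemma}\label{the:product}
Let $Y_s$ be the product of $n$ weights at $x_1,\dots,x_n$. Then $e^{-us}Y_s$ is a supermartingale and
$e^{us}Y_s$ is a submartingale, where
\begin{enumerate}[(a)]
\item $u=48A^4W$ if $n\le4$;
\item $u=\theta^{1/2}$ if $n\le n_0$ and the points are at mutual distances at least $r_0$.
\end{enumerate}
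In a run with insertions, the same holds between the insertion times.
\end{lemma}
\begin{proof}
If the kernels are $\kappa^1,\dots,\kappa^n$, the drift of $Y$ is
$Y_s\int\big(\prod_i(1+\kappa^i_s)-1-\sum_i\kappa^i_s\big)\lambda_s$. The integrand is bounded in
absolute value by $(2A)^{n-2}\sum_{i<j}|\kappa_s^i\kappa_s^j|\lambda_s$. By Lemma~\ref{the:light}, the
integral is at most $6(2A)^2\cdot2A^2W$ in case (a), and at most $\theta^{-1/3}n^2A^2\theta$ in
case~(b).
\end{proof}

On the event $\{\tau(x)\le s\}$, the weight $M_{s\wedge\tau(x)}(x)$ is at least $e^{49A^4W}$. Part (a)
therefore shows that, for a product $Y$ of at most three weights,
\begin{equation}\label{eq:switch}
 \E\,Y_s\ind(\tau(x)\le s)\le e^{-A^4W}=d^{-d/1000}.
\end{equation}

\subsection{Probability of a bad location}

\begin{lemma}\label{the:good}
Let $D=4b+12$. If $L=L(A)$ is large enough, then any given location is good in all rounds with
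probability at least $1-d^{-Dd}$. This also holds in a run with one insertion.
\end{lemma}
\begin{proof}
Take the location to be the origin. Let $\delta=1/(2d)$, and fix a $\delta$-net of $B_{3r}$ with at
most $d^{2d}$ points. A ball of radius $r_1$ or $r$ centred in $B_{3r}$ lies in a ball of radius
$r_1+\delta$ or $r+\delta$ centred at a net point. This enlargement multiplies the volume by at most
$e$.

\emph{Small balls.} Let $B$ have radius $r_1+\delta$, and let $n=n_0$. In a tuple
$(x_1,\dots,x_n)\in B^n$, call $x_i$ crowded if it is within distance $r_0$ of an earlier entry. Bound
$M$ by $\Lambda$ at the crowded entries and apply Lemma~\ref{the:product}(b) to the others. An
insertion costs a factor of at most $(2A)^n\le\theta^{-1}$. Integrating over $x_n,\dots,x_1$ in turn
and using \eqref{eq:small}, we get
\[
 \E Q_s(B)^n\le2\theta^{-1}\big(|B|+n\Lambda|B_{r_0}|\big)^n\le2\theta^{2n-1}.
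\]
The process $Q_s(B)$ is a martingale before and after the insertion. By Doob's inequality it ever
exceeds $\theta$ with probability at most $4\theta^{n-1}\le\exp(-d^{6/5}/C)$. Let $\sigma$ be the
first time at which one of the small balls of the net has mass above $\theta$. Then $\sigma\le1$ has
probability at most $d^{-(D+1)d}$.

\emph{Large balls.} Let $B=B_{r+\delta}(x)$, where $x\in B_{r+\delta}$ is a net point, and put
$U_s=V+Q_s(B)$. Then $1\le V\le U_s$ and $U_0\le4V$. An active proposal at $w$ changes $U$ by an amount
$J(w)$ satisfying
\[
 |J(w)|\le A\,Q_{s-}(B\cap B_r(w))+\theta^2U_{s-}\le2AU_{s-},\qquad
 \int|J(w)|\lambda_s(w)\,dw\le d^bU_{s-}.
\]
If $|w-x|\ge2r_0$, then $B\cap B_r(w)$ is empty or lies in a ball centred in $B_{3r}$ of radius
$((r+\delta)^2-r_0^2)^{1/2}\le r_1$. For such $w$, and up to time $\sigma$, we therefore have
$|J(w)|\le2A\theta U_{s-}$. The remaining $w$ have total intensity
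$\lambda_s(B_{2r_0}(x))\le2^dd^{-d/10}$.

Let $\ell=\lfloor d\log d/(20\log3A)\rfloor$, so that $(3A)^\ell\le d^{d/20}$. The function
$(1+v)^\ell-1-\ell v$ is at most $\ell^2v^2$ for $|v|\le1/\ell$, and at most $2(3A)^\ell$ for
$-1\le v\le2A$. Up to time $\sigma$, the drift of $U^\ell$ is thus at most
\[
 U_s^\ell\big(\ell^2\cdot2A\theta\,d^b+2^{d+1}d^{-d/20}\big)\le U_s^\ell.
\]
An insertion multiplies $U$ by at most $2A$. By the maximal inequality for supermartingales, $U$
reaches $W=LV$ before time $\sigma$ with probability at most $e(8A/L)^\ell$. For $L=L(A)$ large this is
at most $d^{-(D+3)d}$. A union bound over the net completes the proof.
\end{proof}

\section{Second-order statistics of the thinned model}\label{sec:second}

Let $\rho_X$ and $g_X$ be the intensity and the pair correlation function of $X$, and let $\rho_3$ be
its third factorial moment density.

\begin{proposition}\label{the:second}
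We have $\rho_X\le1$ and $\rho_X\to1$. Moreover,
\begin{gather}
 |g_X-g|\le o(1)\,g\quad\text{uniformly on }\R^d,\qquad\|g_X-g+\psi\|_1\to0,\label{eq:gX}\\
 \rho_3(x,y,w)\le9\,g(x-y)\,g(x-w)\,g(y-w).\label{eq:three}
\end{gather}
\end{proposition}
\begin{proof}
Let $N^j(y)$ be the weight at $y$ which equals $M(y)$ up to time $s_j$, uses the kernel
$-\ind_{B_r}(y-\cdot)$ in round $j$, and is constant afterwards. It is bounded by $2\Lambda$. By rule
(iv), the conditional intensity of retained proposals at $(y,s)$, for $s\in I_j$, is
\[
 a_s(y)=\beta\,\ind(y\text{ is good in round }j)\,N^j_{s-}(y),\qquad\beta=e^{-W/T}.
\]
Hence $\rho_X\le\beta$, and Lemma~\ref{the:good} gives $\rho_X=\beta(1-O(\Lambda d^{-Dd}))$. Also
$\beta\to1$.

\emph{Step 1: the pair density.} Fix $x,y$ with $z=x-y$, and times $s<s'$ in rounds $j\le j'$. By the
multivariate Mecke formula \cite[Thm.~4.4]{LP17}, pairs of retained proposals at $(y,s)$ and $(x,s')$
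have density $\E\,a_s(y)a'_{s'}(x)$. The prime on $a$ refers to the run with an insertion at $(y,s)$.
By \eqref{eq:kernel}, the insertion multiplies $N^{j'}(x)$ by at most $2g(z)$. So the density
vanishes when $g(z)=0$, and we may assume $|z|>1$.

By Lemma~\ref{the:product}(a), the weight $N^{j'}(x)$ in the primed run has $L^2$ norm at most
$2g(z)\Lambda^{1/2}$. By the Cauchy--Schwarz inequality and Lemma~\ref{the:good}, dropping the two
goodness indicators changes the density by at most
\begin{equation}\label{eq:drop}
 g(z)\,d^{-(D/2-1)d}=g(z)\,d^{-(2b+5)d}.
\end{equation}
After the insertion $N^{j'}(x)$ is a martingale. What remains of the density is therefore
$\beta^2\E\,N^j_s(y)N^{j'}_s(x)(1+\kappa_s(y))$, where $\kappa$ is the kernel of $N^{j'}(x)$. Put
\[
 \Gamma(z)=\E\,N_s^j(y)N_s^{j'}(x)-1.
\]
Using \eqref{eq:kernel} and \eqref{eq:switch}, the remaining density divided by $\beta^2$ equals
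\begin{equation}\label{eq:cases}
 \begin{cases}
 (1+k_s(z))(1+\Gamma(z))+O\big(d^{-d/1000}\min(g(z),\bar k(z))\big)&\text{if }j'>j,\\
 \ind(|z|>r)\,(1+\Gamma(z))&\text{if }j'=j.
 \end{cases}
\end{equation}
Lemma~\ref{the:product}(b) gives $|\Gamma(z)|\le2\theta^{1/2}$. The first line is thus
$(1+o(1))g(z)$, and the second is at most $2g(z)$. Pairs of times in the same round have measure
$1/T$. Integrating over the times, in both orders, proves the first claim in \eqref{eq:gX}.

\emph{Step 2: the function $\Gamma$ in $L^1$.} Let $\kappa^y$ and $\kappa^x$ be the kernels of the two
weights. The drift of their product gives the exact formula
\[
 \Gamma(z)=\int_0^s\!\!\int\E\big[N^j_u(y)N^{j'}_u(x)\lambda_u(w)\,\kappa^y_u(w)\kappa_u^x(w)\big]\,dw\,du.
\]
We compare the integrand with $k_u(y-w)k_u(x-w)$. The errors are measured in units of
$\bar k(y-w)\bar k(x-w)$. For $u\in I_i$ we have $\lambda_u(w)\le M_{s_i}(w)$, and the right side is
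the value of a stopped weight at $w$.

First let $w$ be at distance at least $r_0$ from $x$ and $y$, and let $i<j$. Replacing both kernels
by $k_u$ costs $O(d^{-d/1000})$, by \eqref{eq:switch}. Replacing $\lambda_u(w)$ by $M_{s_i}(w)$ costs
$O(\Lambda^3d^{-Dd})$, by Lemma~\ref{the:good}. The resulting product of three weights has mean
$1+O(\theta^{1/2})$, by Lemma~\ref{the:product}(b). So the total error is $O(\theta^{1/2})$. For the
same $w$ and $i=j$, the error is $O(1)$ by Lemma~\ref{the:product}(b), and these times have measure at
most $1/T$. Finally, if $w$ is within distance $r_0$ of $x$ or $y$, the error is $O(\Lambda)$ by
Lemma~\ref{the:product}(a). Since $\|\bar k\|_1\le d^b$, integration over $w$, $u$ and $z$ gives
\begin{equation}\label{eq:Gamma}
 \Big\|\Gamma-\int_0^sk_u*k_u\,du\Big\|_{L^1(B_1^c)}
 \le Cd^{2b}\big(\theta^{1/2}+T^{-1}\big)+Cd^b\Lambda|B_{r_0}|=O(1/d).
\end{equation}

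\emph{Step 3: integration over the times.} Call a function negligible if its $L^1$ norm tends to
zero. The product $k_s\Gamma$ and the error term in \eqref{eq:cases} are negligible. Both lines of
\eqref{eq:cases} differ from $1$ by a function of $L^1(B_1^c)$ norm $O(d^{2b})$. So using the first
line also for $j'=j$ causes a negligible error, of norm $O(d^{2b}/T)$.

The error \eqref{eq:drop} and the replacement of $\rho_X$ by $\beta$ are negligible on $B_{2R}$,
because $|B_{2R}|\le d^{(2b+3)d}$. Outside $B_{2R}$ we have $g_X=1$ by independence, and $k_s$ and
$k_s*k_s$ vanish there. We conclude that on $B_1^c$, up to a negligible function,
\begin{equation}\label{eq:formula}
 g_X-1=2\int_0^1(1-s)\,k_s\,ds+\int_0^1(1-s)^2\,k_s*k_s\,ds.
\end{equation}
The same is true on $B_1$. There $g_X-1=k_s=-1$, while Lemma~\ref{the:light} with $\lambda=1$ bounds the
$L^1(B_1)$ norm of $k_s*k_s$ by $2A^2W(\theta+|B_{r_0}|)$. By \eqref{eq:kP} we may replace $k_s$ by
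$P_s(h)$ in \eqref{eq:formula}. The right side then becomes $h-H(h)=h-\psi$, by \eqref{eq:H}. This
proves the second claim in \eqref{eq:gX}.

\emph{Step 4: triples.} Order the three points by arrival time and apply the Mecke formula again,
inserting the first two. The density is at most the mean of a product of three weights, each stopped
just before the arrival time of its own point. The insertions contribute one factor for each of the
three pairs, bounded by twice the value of $g$ at that pair. If none of these bounds is zero, the
points are more than distance one apart. Lemma~\ref{the:product}(b) then bounds the rest of the growth
by $e^{\sqrt\theta}$. Integrating over the times gives \eqref{eq:three}.
\end{proof}

\section{Exact realization}\label{sec:exact}

We now remove the deficit $\psi$ and the small errors in Proposition~\ref{the:second}. The following
statement refers to ordinary Lebesgue measure.

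\begin{theorem}\label{the:main}
For every $A\ge2$ there exist $c>0$ and $d_0$ with the following property. Let $d\ge d_0$, and let
$(\rho,g)$ be $A$-regular with range $r$, where
\[
 \rho\,|B_r|\le c\,d\log d.
\]
Then for every $0<\rho'\le(1-1/A)\rho$, the pair $(\rho',g)$ is realized by a stationary thinning of a
homogeneous Poisson process. The realizing process has a finite range of dependence, and it is
isotropic if $g$ is radial.
\end{theorem}
\begin{proof}
Take $c=1/(1000A^4L)$, so that \eqref{eq:V} holds, and return to the normalized measure. Since
$(1-\varepsilon)^2\ge1-1/A$, it suffices to realize $g$ at normalized intensity $1-\varepsilon$.

\emph{Thinning by a random field.} Let $Z$ be a measurable centred stationary Gaussian field,
independent of $X$, with covariance function $\chi=4\psi/\varepsilon^2$. Give each $x\in X$ the
retention probability
\[
 q(x)=\frac{1-\varepsilon}{\rho_X}\Big(1+\frac\varepsilon2\sin Z(x)\Big)
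 \in\Big[\frac12,\,1-\frac\varepsilon3\Big].
\]
If the decisions are conditionally independent, the result has intensity $1-\varepsilon$ and pair
correlation function $g_1=g_X(1+\tilde\psi)$, where
\[
 \tilde\psi(z)=\frac{\varepsilon^2}4\E\sin Z(0)\sin Z(z)=\frac{\varepsilon^2}4e^{-\chi(0)}\sinh\chi(z).
\]
We have $|\tilde\psi-\psi|\le C\psi(0)|\psi|$ and
\[
 g_1-g=(g_X-g+\psi)+(\tilde\psi-\psi)+\tilde\psi\,(g_X-1).
\]
Let $f=(1-\varepsilon)^2(g-g_1)$ be the error in the pair density. It is even and compactly supported.
By \eqref{eq:psi} and \eqref{eq:gX}, there are numbers $\eta=\eta_d>0$ tending to zero such that
\[
 |f|\le\eta^2g,\qquad\|f\|_1\le\eta^2.
\]

\emph{Thinning in pairs.} Put $\pi=|f|/(\eta g)$, with $\pi=0$ where $g=0$. Then $\pi\le\eta$ and
$\int\pi g\le\eta$. Given $X$, and independently of $Z$, link each pair $\{x,y\}$ independently with
probability $\pi(x-y)$. Call a link isolated if neither endpoint has another link. Ordered pairs
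joined by an isolated link have density $\pi(x-y)\vartheta(x-y)$, where $\vartheta$ is the density of
pairs in $X$ with no link to a third point. A union bound and \eqref{eq:three} give
\[
 \vartheta(z)\ge\rho_X^2\,g_X(z)-18A\,g(z)\int\pi g\ \ge\ \tfrac12g(z).
\]
Define $\gamma=f/(\pi\vartheta)$ where $f\ne0$, and $\gamma=0$ elsewhere. Then
$|\gamma|\le2\eta\le\varepsilon^2/9$.

Now condition on $X$, $Z$ and the links. For each isolated link $\{x,y\}$, choose the two retention
indicators with means $q(x)$ and $q(y)$ and covariance $\gamma(x-y)$. This is possible, because each
of the four outcomes has probability at least $\varepsilon^2/9$ under independence. Different isolated
links, and all other points, decide independently, and every point $x$ is retained with probability
$q(x)$. The intensity is still $1-\varepsilon$, and the pair density is
\[
 (1-\varepsilon)^2g_1+\pi\vartheta\gamma=(1-\varepsilon)^2g_1+f=(1-\varepsilon)^2g.
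\]
The process $X$, the field $Z$ and the links all have finite range, and hence so does the result. If
$g$ is radial, every step is invariant under rotations.
\end{proof}

\section{Packings with a contact layer}\label{sec:contact}

We return to ordinary Lebesgue measure. A radial function will be written in the variable
$u=d\log|z|$, so that the hard core is $\{u\le0\}$.

The contact model of Torquato and Stillinger \cite{TS02,TS06a} adds to the step function
$\ind(|z|>1)$ a uniform measure of mass $|B_1|\,d/(d+2)$ on the unit sphere. Its structure factor is
nonnegative up to the volume fraction $(d+2)2^{-d-1}$, at which a typical sphere would touch $d/2$
others. Spreading the same mass over the layer $0<u\le w$ gives
\[
 g_w=\ind(u>0)+\frac{d}{(d+2)(e^w-1)}\,\ind(0<u\le w).
\]

\begin{theorem}\label{the:contact}
Let $0<\epsilon<1$ and $0<w\le\epsilon/2$. For all large $d$, the function $g_w$ is the pair
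correlation function of a stationary isotropic sphere packing with a finite range of dependence and
volume fraction $(1-\epsilon)(d+2)2^{-d-1}$.
\end{theorem}
\begin{proof}
Choose $\rho$ with $\rho|B_1|=(1-\epsilon/2)(d+2)/2$. In the notation of Lemma~\ref{the:radial},
\[
 \mu_0=-(1-\epsilon/2),\qquad2\mu_1/d=(1-\epsilon/2)(1+\bar u)+o(1),\qquad\mu_2=O(d),
\]
where $\bar u\in[0,w]$ is the mean of $u$ over the layer. Hence
\[
 S=1-(1-\epsilon/2)\big(1+(1+\bar u)v\big)e^{-v}+o(1).
\]
Since $(1+v)e^{-v}\le1$, this lies between $\epsilon^2/4+o(1)$ and $1+o(1)$. So $(\rho,g_w)$ is
$A$-regular for $A=1+1/w$, with range $r=e^{w/d}$, and $\rho|B_r|=O(d)$. Theorem~\ref{the:main}
applies, and $(1-1/A)(1-\epsilon/2)\ge1-\epsilon$.
\end{proof}

The next example shows that the order $d\log d$ in Theorem~\ref{the:main} is attained. Let
$\gamma_1\approx1.04$ and $\gamma_2\approx0.062$ solve
\[
 (e-1)\gamma_1-(e^3-e^2)\gamma_2=1,\qquad\gamma_1-(2e^3-e^2)\gamma_2=-1,
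\]
and put $g^*=\ind(u>0)+\gamma_1\ind(0<u\le1)-\gamma_2\ind(2<u\le3)$.

\begin{theorem}\label{the:flat}
There is an absolute constant $c'>0$ such that, for all large $d$, the function $g^*$ is the pair
correlation function of a sphere packing with volume fraction $c'2^{-d}d\log d$. The structure factor
of this packing is $1+O(\log d/d)$ at all frequencies.
\end{theorem}
\begin{proof}
The two equations say that $\mu_0=\mu_1=0$. By Lemma~\ref{the:radial}, $S=1+O(\rho|B_1|/d^2)$. Apply
Theorem~\ref{the:main} with $A=3$ and $r=e^{3/d}$.
\end{proof}

\section{Packings with power-law correlations}\label{sec:lrd}

The Boolean model of \cite{KL13} can be used to add long-range dependence to any of these packings.
Recall that a stationary random set is long-range dependent if the variance of the volume it covers in
$B_t$ is not $O(t^d)$.

\begin{theorem}\label{the:lrd}
Let $(\rho',g)$ be as in Theorem~\ref{the:main}, and let $\alpha>d$ and $0<p<1$. There is a constant
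$a>0$, depending only on $d$, $\alpha$ and $p$, such that
\[
 g(z)\exp\big(a|z|^{-(\alpha-d)}\big)
\]
is the pair correlation function of a mixing sphere packing with intensity $(1-p)\rho'$. Its grain
cover is long-range dependent when $\alpha<2d$.
\end{theorem}
\begin{proof}
Take an independent Boolean model of balls whose radii have the tail $(2t)^{-\alpha}$, $t\ge1/2$.
Choose its intensity $\lambda$ so that it covers the volume fraction $p$. From the process of
Theorem~\ref{the:main}, delete all points covered by the Boolean model. The intensity is multiplied by
$1-p$. By the Poisson void formula, the pair correlation function is multiplied by
\[
 \exp\Big(\lambda\int_{1/2}^\infty|B_t\cap B_t(z)|\,2^{-\alpha}\alpha t^{-\alpha-1}dt\Big).
\]
For $|z|\ge1$ the intersection is empty when $t<|z|/2$. By scaling, the exponent then equals
$a|z|^{d-\alpha}$ exactly. The result is mixing, being a factor of two independent mixing processes.

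Beyond distance one, the covariance function of the grain cover is obtained by convolving the new pair
correlation function, minus one, with a nonnegative function of compact support. It is therefore
asymptotic to a positive multiple of $|z|^{d-\alpha}$. For $\alpha<2d$ the variance of the covered
volume in $B_t$ is then of order $t^{3d-\alpha}$, which is not $O(t^d)$.
\end{proof}

\section{Conclusions and future work}\label{sec:concl}

In high dimensions, hard-core thinnings of a Poisson process can reproduce any bounded short-range
pair correlation function with a bounded nonnegative structure factor, at an arbitrarily small
relative cost in density. This holds up to volume fractions of order $2^{-d}d\log d$, and the packings
can be given explicit power-law tails. The proof uses no cluster expansion. The martingale property of
the weights makes distant correlations vanish up to a tiny error, so that only pointwise estimates for
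products of weights are needed.

Several questions remain. The dimension $d_0$ comes from a polynomial approximation, and we have not
tried to make it explicit. It would be interesting to realize the contact model with exact contacts,
and to reach the intensity at which its structure factor vanishes. The restriction to order $d\log d$
enters through \eqref{eq:small}: the largest weight must be small compared with the reciprocal volume
of a ball whose points are strongly correlated. The function $g^*$ satisfies both positivity conditions
up to volume fractions of order $2^{-d}d^2$, and is a natural test case beyond our range.

\appendix

\section{Structure factors of radial functions}

\begin{lemma}\label{the:radial}
Let $h=g-1$ be bounded, radial and compactly supported. Put $K=\rho|B_1|$ and
\[
 \mu_0=K\!\int h\,e^udu,\qquad\mu_1=K\!\int u\,h\,e^udu,\qquad\mu_2=K\!\int u^2|h|\,e^udu.
\]
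Then, with $v=|\omega|^2/(2d)$ and uniformly in $\omega$,
\[
 S(\omega)=1+\mu_0\big(e^{-v}+o(1)\big)-\frac{2\mu_1}d\big(ve^{-v}+o(1)\big)+O(\mu_2/d^2).
\]
\end{lemma}
\begin{proof}
Let $f_d(x)\propto(1-x^2/d)_+^{(d-3)/2}$ be the density of one coordinate of a uniform point on the
sphere of radius $\sqrt d$, and let $\Omega(t)=\int\cos(tx/\sqrt d)f_d(x)\,dx$. In polar coordinates,
\[
 S(\omega)=1+K\int h\,\Omega(|\omega|e^{u/d})\,e^udu.
\]
Integration by parts shows that $(t\partial_t)^j\Omega$ is obtained by replacing $f_d$ with
$\mathcal D^jf_d$, where $\mathcal Df=-(xf)'$. For $j\le2$, dominated convergence gives
$\mathcal D^jf_d\to\mathcal D^j\varphi$ in $L^1$, where $\varphi$ is the standard normal density.
Hence, uniformly in $t=|\omega|$,
\[
 \Omega=e^{-v}+o(1),\qquad t\partial_t\Omega=-2ve^{-v}+o(1),\qquad(t\partial_t)^2\Omega=O(1).
\]
The claim follows from Taylor's formula in the variable $u/d$.
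\end{proof}

\begin{thebibliography}{CJMS23}

\bibitem[AS91]{AS91}
R.~V. Ambartzumian and H.~S. Sukiasian. Inclusion-exclusion and point processes.
{\em Acta Appl. Math.}, 22:15--31, 1991.

\bibitem[CJMS23]{CJMS23}
M.~Campos, M.~Jenssen, M.~Michelen, and J.~Sahasrabudhe. A new lower bound for sphere packing.
arXiv:2312.10026, 2023.

\bibitem[CL04]{CL04}
O.~Costin and J.~L. Lebowitz. On the construction of particle distributions with specified single and
pair densities. {\em J. Phys. Chem. B}, 108:19614--19618, 2004.

\bibitem[Eld13]{Eld13}
R.~Eldan. Thin shell implies spectral gap up to polylog via a stochastic localization scheme.
{\em Geom. Funct. Anal.}, 23:532--569, 2013.

\bibitem[JJP19]{JJP19}
M.~Jenssen, F.~Joos, and W.~Perkins. On the hard sphere model and sphere packings in high dimensions.
{\em Forum Math. Sigma}, 7:e1, 2019.

\bibitem[Kla25]{Kla25}
B.~Klartag. Lattice packing of spheres in high dimensions using a stochastically evolving ellipsoid.
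arXiv:2504.05042, 2025.

\bibitem[KL13]{KL13}
M.~Kuronen and L.~Leskel\"a. Hard-core thinnings of germ--grain models with power-law grain sizes.
{\em Adv. Appl. Probab.}, 45:595--625, 2013. arXiv:1204.1208.

\bibitem[KLS07]{KLS07}
T.~Kuna, J.~L. Lebowitz, and E.~R. Speer. Realizability of point processes.
{\em J. Stat. Phys.}, 129:417--439, 2007.

\bibitem[KLS11]{KLS11}
T.~Kuna, J.~L. Lebowitz, and E.~R. Speer. Necessary and sufficient conditions for realizability of
point processes. {\em Ann. Appl. Probab.}, 21:1253--1281, 2011.

\bibitem[LP17]{LP17}
G.~Last and M.~Penrose. {\em Lectures on the Poisson Process}. Cambridge University Press, 2017.

\bibitem[Mat60]{Mat60}
B.~Mat\'ern. {\em Spatial Variation}. Meddelanden fr{\aa}n Statens Skogsforskningsinstitut, 1960.

\bibitem[MR02]{MR02}
M.~Molloy and B.~Reed. {\em Graph Colouring and the Probabilistic Method}. Springer, 2002.

\bibitem[Sto79]{Sto79}
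D.~Stoyan. Interrupted point processes. {\em Biometrical J.}, 21:607--610, 1979.

\bibitem[TS02]{TS02}
S.~Torquato and F.~H. Stillinger. Controlling the short-range order and packing densities of
many-particle systems. {\em J. Phys. Chem. B}, 106:8354--8359, 2002.

\bibitem[TS06a]{TS06a}
S.~Torquato and F.~H. Stillinger. New conjectural lower bounds on the optimal density of sphere
packings. {\em Experiment. Math.}, 15:307--331, 2006.

\bibitem[TS06b]{TS06b}
S.~Torquato and F.~H. Stillinger. Exactly solvable disordered sphere-packing model in
arbitrary-dimensional Euclidean spaces. {\em Phys. Rev. E}, 73:031106, 2006.

\bibitem[UST06]{UST06}
O.~U. Uche, F.~H. Stillinger, and S.~Torquato. On the realizability of pair correlation functions.
{\em Physica A}, 360:21--36, 2006.

\bibitem[VGT26]{VGT26}
C.~Vanoni, A.~Guo, and S.~Torquato. Analysis of conjectural improvements to Minkowski's lower bound on
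the sphere packing density. arXiv:2608.00920, 2026.

\end{thebibliography}
\end{document}
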